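# Static Pricing for Reusable Resources: Exact Guarantees under Stationary and Time-Varying Demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** A firm rents out $C$ identical units to price-sensitive customers, who are lost when no unit is free. For stationary Poisson demand and exponential service times, Besbes, Elmachtoub and Sun proved that one price secures $15/19\approx78.9\%$ of the profit, market share and service level of the optimal dynamic policy. They asked whether a price that depends only on time remains near-optimal when demand is non-stationary. We answer this question and also sharpen their theorem, with the best possible constant in both cases.

When market size and valuations vary arbitrarily over time, a price calendar fixed in advance secures a fraction $\gamma_C$ of all three metrics of any dynamic policy, at every instant. The constant $\gamma_C$ is determined by an explicit Poisson equation, is optimal for every $C$, and has minimum $\gamma_4\approx76.6\%$. When demand is stationary, we find the exact guarantee of a single price for every capacity and market size. It is strictly larger than the best previous guarantee. Finally, we show that for every $C\ge6$ the constant $\gamma_C$ fails for deterministic service times.

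## 1. Introduction

Rental vehicles, cloud servers and repairable spare parts are *reusable resources*: a unit serves one customer for a random time and then returns to stock. An optimal pricing policy for such a resource reacts to every sale and every return. Many firms prefer to publish prices in advance, and would like to know what this costs them.

Besbes, Elmachtoub and Sun (2019), henceforth BES, gave the first universal answer. In a stationary market with a concave profit rate, one price retains $15/19$ of the profit, market share and service level of the optimal dynamic policy. Their model leaves out the daily and seasonal swings in demand that most of these markets have. Their bound also ignores the size of the market. This paper addresses the following question. *Exactly how much can be lost by prices that do not react to inventory, with and without stationary demand?*

Our contributions are as follows.

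- **Time-varying demand (Theorem 1).** Let $Z_\theta$ be Poisson with mean $\theta$, and define $\theta_C$ and $\gamma_C$ by
$$\gamma_C=\mathbb P(Z_{\theta_C}<C)=\frac{\mathbb E\min(Z_{\theta_C},C)}{C-1}.\tag{1}$$
For any dynamic policy, some price calendar obtains a fraction $\gamma_C>0.766$ of each of its three metrics at every time. No larger constant is possible, for any $C$. This settles the question on non-stationary arrivals in the conclusion of BES.

- **Stationary demand (Theorem 2).** Let $R$ be the offered load of the whole market and $B_C$ the Erlang loss formula. The exact guarantee of a single price in the model of BES is
$$\Gamma(C,R)=1-B_C\big(R\,(1-B_{C-1}(R))\big).\tag{2}$$
For every $C\ge2$ and every $R$, this exceeds both $15/19$ and the bound $1-B_C(C-1)$ of Elmachtoub and Shi (2023).

- **Service times (Theorem 3).** The stationary bound $1-B_C(C-1)$ holds for all service time distributions. We disprove the corresponding statement for $\gamma_C$, for every $C\ge6$. We do not determine the exact constant for general service times, only its first-order behavior for large $C$.

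The main difficulty is that a time-varying loss system has no product-form distribution. We replace that formula with an inequality: among all demand histories with a given mean occupancy, a single instantaneous burst maximizes the blocking probability.

### 1.1. Literature review

The closest work after BES is by Elmachtoub and Shi. Their 2023 paper proves the guarantee $1-B_C(C-1)\ge15/19$ for several customer classes and general service times. It also proves a $97.5\%$ guarantee for one class with monotone hazard rate valuations, against inventory-based policies. Their 2026 paper treats vehicle sharing networks. Its one-location case shows that $1-B_C(C-1)$ is tight for the best static price when the market size is unrestricted.

Both papers assume stationary demand. Theorem 2 improves their regular-valuation bound in the model of BES, but does not cover their more general models. Stationary demand is also the setting of Levi and Radovanović (2010), Balseiro, Ma and Zhang (2023), and the reusable-resource results of Aminian, Niazadeh and Nuti (2026).

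For non-stationary demand, Rusmevichientong, Sumida and Topaloglu (2020) obtain a guarantee of $1/2$ in a general assortment model with reusable products. For non-reusable inventory, Ma, Simchi-Levi and Zhao (2021) show that calendars obtain $1/2$, and $1-O(\sqrt{\ln C/C})$, of a fluid bound. The latter rate goes back to Hajiaghayi, Kleinberg and Sandholm (2007). Chawla, Devanur and Lykouris (2024) compare a static price for non-reusable units with a prophet. Their constant solves (1) with $C$ in place of $C-1$ in the denominator.

We borrow several ideas.

- Jensen's inequality at the conditional mean arrival rate comes from BES.
- The constraint linking mean occupancy and service level, and the form of the hard instance in Section 4.2, come from Elmachtoub and Shi (2023, 2026).
- Serving a fixed fraction of a benchmark's flow is the device of Alaei (2014).
- Cheap customers followed by a rare valuable one form the usual hard instance for prophet inequalities.
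- The determinant argument in Lemma 2 is a form of the total positivity of birth–death processes (Karlin and McGregor 1959).

### 1.2. Organization

Section 2 sets up the model and a lemma used by both guarantees. Sections 3 and 4 treat time-varying and stationary demand. Section 5 considers other service time distributions, and Section 6 concludes. The Electronic Companion contains numerical values and the deferred proofs.

## 2. Model and Preliminaries

### 2.1. Pricing model

The firm has $C\ge2$ units, all free at time $0$. (With one unit there is no inventory level to react to.) Potential customers arrive as a Poisson process of rate $\Lambda(t)$, with independent valuations whose distribution may depend on $t$. A customer buys if a unit is free and her valuation exceeds the price. She then holds the unit for an independent exponential time of rate $\mu\ge0$. Each sale costs the firm $c$.

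As in BES, the decision variable is the effective arrival rate $\lambda\in[0,\Lambda(t)]$, induced by a price $p_t(\lambda)$. We assume that the profit rate
$$r_t(\lambda)=\lambda\,(p_t(\lambda)-c)$$
is continuous and concave in $\lambda$, with $r_t(0)\ge0$. The functions $\Lambda$ and $r$ are measurable and bounded on bounded time intervals. Demand is *stationary* if they do not depend on $t$.

An admissible policy $\pi$ is a non-anticipating (predictable) rate process $\lambda^\pi(t)$. It is a *calendar* if $\lambda^\pi(t)$ is a deterministic function of time. It is *static* if that function is constant.

### 2.2. Performance metrics

Let $X^\pi(t)$ be the number of busy units. The profit rate, market share (sales rate) and service level at time $t$ are
$$\mathcal P^\pi(t)=\mathbb E\big[r_t(\lambda^\pi(t))\mathbf 1\{X^\pi(t)<C\}\big],$$
$$\mathcal{MS}^\pi(t)=\mathbb E\big[\lambda^\pi(t)\mathbf 1\{X^\pi(t)<C\}\big],\qquad \mathcal{SL}^\pi(t)=\mathbb P(X^\pi(t)<C).$$
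Without the argument $t$, each symbol denotes the lower limit of the time averages.

Given weights $\alpha_i\ge0$ summing to one, $V^*$ is the supremum of $\alpha_1\mathcal P^\pi+\alpha_2\mathcal{MS}^\pi+\alpha_3\mathcal{SL}^\pi$ over admissible policies. The supremum over static policies is $V^s$.

### 2.3. Analysis of the benchmark

Fix an admissible policy $\pi$, not necessarily optimal. Write $x^*(t)=\mathcal{MS}^\pi(t)$, $a^*(t)=\mathcal{SL}^\pi(t)$ and $m^*(t)=\mathbb E X^\pi(t)$. We have $a^*(t)>0$, since with positive probability nobody has arrived by time $t$. Also $x^*(t)\le\Lambda(t)a^*(t)$.

We use three further facts:
$$m^*(t)=\int_0^te^{-\mu(t-s)}x^*(s)\,ds,\tag{3}$$
$$m^*(t)\le a^*(t)(C-1)+(1-a^*(t))\,C,\tag{4}$$
$$\mathcal P^\pi(t)\le a^*(t)\,r_t\big(x^*(t)/a^*(t)\big).\tag{5}$$
Identity (3) counts the customers still in service. Inequality (4) holds because $X^\pi(t)\le C-1$ whenever a unit is free. Inequality (5) is Jensen's inequality, conditional on a free unit.

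Both of our policies sell a fixed fraction $\gamma$ of what the benchmark sells. Part (a) of the next lemma reduces their analysis to the service level, and part (b) bounds the service level.

**Lemma 1.** *Let $\gamma\in(0,1)$ and $a^*\in(0,1]$.*

*(a) Let $r$ be concave on $[0,\Lambda]$ with $r(0)\ge0$, and let $0\le x^*\le\Lambda a^*$. If $a\ge\gamma a^*$ and $\lambda a=\gamma x^*$, then $\lambda\le\Lambda$ and $a\,r(\lambda)\ge\gamma a^*r(x^*/a^*)$.*

*(b) Let $\varphi:[0,C)\to[0,1]$ be concave and non-increasing, with $\varphi(\gamma\ell)=\gamma$ for some $\ell\in[0,C)$. If $0\le m^*\le a^*\ell+(1-a^*)C$, then $\varphi(\gamma m^*)\ge\gamma a^*$.*

*Proof.* (a) Put $w=\gamma a^*/a\in(0,1]$. Then $\lambda=wx^*/a^*\le\Lambda$. Concavity and $r(0)\ge0$ give $r(\lambda)\ge w\,r(x^*/a^*)$.

(b) Monotonicity and then concavity give
$$\varphi(\gamma m^*)\ge a^*\varphi(\gamma\ell)+(1-a^*)\varphi(\gamma C)\ge\gamma a^*.\qquad\square$$

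## 3. Multi-Objective Guarantee under Time-Varying Demand

Let $q_k(\theta)=\mathbb P(Z_\theta=k)$ and $Q_k(\theta)=\mathbb P(Z_\theta\le k)$. Define
$$A(\theta)=Q_{C-1}(\theta),\qquad M(\theta)=\mathbb E\min(Z_\theta,C)=C-\sum_{k=0}^{C-1}Q_k(\theta).$$
These are the service level and the mean occupancy just after a burst of $Z_\theta$ customers hits an empty system. We have $A'=-q_{C-1}$ and $M'=A$. So $A$ decreases from $1$ to $0$, $M$ increases from $0$ to $C$, and (1) has a unique solution.

**Theorem 1.** *Let $C\ge2$.*

*(i) For every instance and every admissible policy $\pi$, there is a calendar $\pi^c$ such that, for all $t\ge0$,*
$$\mathcal P^{\pi^c}(t)\ge\gamma_C\,\mathcal P^\pi(t),\qquad \mathcal{MS}^{\pi^c}(t)=\gamma_C\,\mathcal{MS}^\pi(t),\qquad \mathcal{SL}^{\pi^c}(t)\ge\gamma_C\,\mathcal{SL}^\pi(t).$$

*(ii) For every $\mu\ge0$ and $\gamma>\gamma_C$, there is an instance with uniform valuations in which no calendar earns $\gamma$ times the optimal total profit. If $\mu>0$, the same holds for long-run average profit with periodic demand.*

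*(iii) The minimum of $\gamma_C$ is attained at $C=4$, and $0.766<\gamma_4<0.767$.*

Part (i) holds at each instant. It therefore carries over to finite horizons, discounting, long-run averages and any weighting of the three metrics. It assumes nothing about how fast demand changes. The case $\mu=0$ covers non-reusable inventory.

The theorem also covers several customer classes with a common service rate. In that case $\lambda$ is the total rate, and $r_t(\lambda)$ is the largest profit rate over all ways of splitting $\lambda$ among the classes, which is again concave.

### 3.1. Proof of Theorem 1

We first bound the service level of any calendar in terms of its mean occupancy. We then construct the calendar, and finally evaluate the constants. Part (ii) is proved in Section 3.2.

**Step 1.** Define $\varphi:[0,C)\to(0,1]$ by $\varphi(M(\theta))=A(\theta)$. Its slope at $M(\theta)$ is $-h(\theta)$, where $h=q_{C-1}/A$. Since
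$$\frac1{h(\theta)}=\sum_{j=0}^{C-1}\frac{(C-1)!}{(C-1-j)!}\,\theta^{-j},$$
we have $h'>0$ on $(0,\infty)$. Hence $\varphi$ is decreasing and concave. By (1), $\varphi(\gamma_C(C-1))=\gamma_C$.

The next lemma, proved in Section EC.2, is the core of the argument.

**Lemma 2.** *Let $\lambda(\cdot)\ge0$ be deterministic, measurable and locally bounded. Let $X$ be the birth–death process on $\{0,\dots,C\}$ started at $0$, with birth rate $\lambda(t)$ in states below $C$ and death rate $k\mu$ in state $k$. Fix $t$, and define $\theta^*$ by $A(\theta^*)=\mathbb P(X(t)<C)$. Then $X(t)$ stochastically dominates $\min(Z_{\theta^*},C)$. In particular,*
$$\mathbb P(X(t)<C)\ge\varphi(\mathbb EX(t)).\tag{6}$$

**Step 2.** Write $\gamma=\gamma_C$. Consider the forward equations of the process in Lemma 2, with birth rate
$$\lambda(t)=\frac{\gamma\,x^*(t)}{\max\{a(t),\,1-\gamma\}},\qquad a(t)=\mathbb P(X(t)<C).\tag{7}$$
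This is a system of ordinary differential equations for the law of $X(t)$. Its right side is measurable in $t$ and locally Lipschitz in the law, uniformly on bounded time intervals. Solutions stay in the probability simplex, so there is a unique global solution. It defines a deterministic, locally bounded function $\lambda(\cdot)$. We check below that $\lambda(t)\le\Lambda(t)$.

Let $m(t)=\mathbb EX(t)$. By (7), the sales rate $\lambda(t)a(t)$ is at most $\gamma x^*(t)$. Applying (3) to both systems gives $m(t)\le\gamma m^*(t)\le\gamma C$. Since $m(t)\ge C(1-a(t))$, it follows that $a(t)\ge1-\gamma$. The maximum in (7) therefore equals $a(t)$, and
$$\lambda(t)a(t)=\gamma x^*(t),\qquad m(t)=\gamma m^*(t).$$

Now combine (6), (4) and Lemma 1(b) with $\ell=C-1$:
$$a(t)\ge\varphi(\gamma m^*(t))\ge\gamma a^*(t).$$
By Lemma 1(a) and (5), $\lambda(t)\le\Lambda(t)$ and $a(t)\,r_t(\lambda(t))\ge\gamma\,\mathcal P^\pi(t)$. Thus $\lambda(\cdot)$ is an admissible calendar with all three required properties. This proves (i).

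**Step 3.** Part (iii) follows from the next lemma, proved in Section EC.2.

**Lemma 3.** *We have $0.766<\gamma_4<0.767$, and $\gamma_C>0.767$ for all $C\ne4$. Moreover, $1-\gamma_C\sim\sqrt{\ln C/C}$ as $C\to\infty$.*

### 3.2. Tightness of analysis

Choose $u,b>0$ with $b=u\,h(\theta_C)$ and $u+b(C-1)=1$, and put
$$\Psi(\theta)=bM(\theta)+uA(\theta).$$
Then $\Psi'(\theta)=uA(\theta)\big(h(\theta_C)-h(\theta)\big)$. So $\Psi$ strictly increases up to $\theta_C$ and strictly decreases afterwards, and
$$\max_\theta\Psi(\theta)=\Psi(\theta_C)=\gamma_C,\qquad \Psi''(\theta_C)<0.\tag{8}$$

Call a customer's valuation minus $c$ her *margin*. For small $\varepsilon>0$, consider two phases, with no demand afterwards.

- On $[0,\varepsilon)$, $\Lambda=\varepsilon^{-2}$ and margins are uniform on $[(1-\varepsilon)b,\,b]$.
- On $[\varepsilon,2\varepsilon)$, $\Lambda=1$ and margins are uniform on $[(1-\varepsilon)u/\varepsilon,\,u/\varepsilon]$.

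A dynamic policy can sell to everyone in the first phase as long as at least two units are free, and then sell to anyone in the second phase. It earns at least
$$(1-\varepsilon)\Big[b\,\mathbb E\min(Z_{1/\varepsilon},C-1)+u\,\frac{1-e^{-\varepsilon}}{\varepsilon}\Big],$$
which tends to $1$ as $\varepsilon\to0$.

Now take any calendar. The number $Z$ of customers willing to buy in the first phase is Poisson, with some mean $\theta$. The expected number of returns before time $2\varepsilon$ is at most $2C\mu\varepsilon$. First-phase sales are at most $\min(Z,C)$ plus the number of returns. In the second phase, a unit can be free only if $Z<C$ or a return has occurred. The calendar therefore earns at most
$$\Psi(\theta)+2C\mu\varepsilon\,(b+u)\le\gamma_C+2C\mu\varepsilon.$$
Letting $\varepsilon\to0$ proves the first claim of (ii).

For $\mu>0$, repeat the two phases with period $T$. The bound for calendars holds in each period, whatever the state at its start. Under the dynamic policy, each period starts empty with probability at least $1-Ce^{-\mu(T-2\varepsilon)}$. Taking $T$ large completes the proof of Theorem 1. $\square$

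## 4. Sharpening the Bound for Stationary Demand

We now return to the model of BES: demand is stationary, $\mu>0$, and the metrics are long-run averages. Put $R=\Lambda/\mu>0$ and
$$B_C(\rho)=\frac{\rho^C/C!}{\sum_{k=0}^C\rho^k/k!}.$$

**Theorem 2.** *Let $C\ge2$, and let $\Gamma=\Gamma(C,R)$ be given by (2). For every admissible policy $\pi$, there is a static policy $\pi^s$ with*
$$\mathcal P^{\pi^s}\ge\Gamma\,\mathcal P^\pi,\qquad\mathcal{MS}^{\pi^s}\ge\Gamma\,\mathcal{MS}^\pi,\qquad\mathcal{SL}^{\pi^s}\ge\Gamma\,\mathcal{SL}^\pi.$$
*For fixed $C$, $\Lambda$ and $\mu$, the infimum of $V^s/V^*$ over instances with $V^*>0$ equals $\Gamma$. It is unchanged if the objective is restricted to profit.*

The quantity $\ell=R(1-B_{C-1}(R))$ in (2) is the mean occupancy of a system with $C-1$ units that accepts the whole market. It increases strictly from $0$ to $C-1$ as $R$ grows. Therefore
$$\Gamma(C,R)>1-B_C(C-1)\ge\tfrac{15}{19},$$
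where the last inequality is from Elmachtoub and Shi (2023). The earlier bounds are approached only as the market becomes infinitely large.

For example, $C=3$ is the capacity that produces $15/19$. There the exact guarantee is $96.1\%$ for $R=1$, $87.9\%$ for $R=3$ and $81.9\%$ for $R=10$.

### 4.1. Proof of Theorem 2

The first step strengthens (4). The second replaces the curve $\varphi$ by its stationary counterpart.

**Step 1.** Let $P_k^T$ and $y_k^T$ be the averages over $[0,T]$ of $\mathbb P(X^\pi(t)=k)$ and $\mathbb E[\lambda^\pi(t)\mathbf 1\{X^\pi(t)=k\}]$. The numbers of transitions $k\to k+1$ and $k+1\to k$ differ by at most one. Hence $|y_k^T-(k+1)\mu P_{k+1}^T|\le1/T$ for $k<C$.

Pass to a sequence $T\to\infty$ along which all these averages converge. The limits satisfy
$$(k+1)\mu P_{k+1}=y_k\le\Lambda P_k,\qquad 0\le k<C.\tag{9}$$
Put $a^*=1-P_C$, $m^*=\sum_kkP_k$ and $x^*=\sum_{k<C}y_k$. By (9), $a^*>0$ and $x^*=\mu m^*\le\Lambda a^*$. Jensen's inequality and the continuity of $r$ give
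$$\mathcal P^\pi\le a^*r(x^*/a^*),\qquad\mathcal{MS}^\pi\le x^*,\qquad\mathcal{SL}^\pi\le a^*.\tag{10}$$

By (9), the ratio $P_k/(R^k/k!)$ is non-increasing in $k$. On $\{0,\dots,C-1\}$, the law $P_k/a^*$ is thus dominated in likelihood ratio by the law proportional to $R^k/k!$. The latter has mean $\ell$, so
$$m^*\le a^*\ell+(1-a^*)C.\tag{11}$$

**Step 2.** The static rate $\mu\rho$ has service level $\hat a(\rho)=1-B_C(\rho)$ and mean occupancy $\hat m(\rho)=\rho\,\hat a(\rho)$. The following lemma is closely related to the convexity of the Erlang loss rate (Krishnan 1990). Section EC.2 gives a direct proof.

**Lemma 4.** *The function $\hat a$ is strictly decreasing, and $\hat m$ is an increasing bijection from $[0,\infty)$ to $[0,C)$. For each $\rho_0>0$ there are $\hat u,\hat b>0$ such that $\hat u\,\hat a(\rho)+\hat b\,\hat m(\rho)\le1$ for all $\rho\ge0$, with equality at $\rho_0$.*

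Define $\hat\varphi$ by $\hat\varphi(\hat m(\rho))=\hat a(\rho)$. By Lemma 4, $\hat\varphi$ is continuous and decreasing, and has a supporting line from above at each interior point. So it is concave. Also $\hat\varphi(\Gamma\ell)=\hat\varphi(\hat m(\ell))=\Gamma$.

Choose $\rho$ with $\hat m(\rho)=\Gamma m^*$, and let $\lambda=\mu\rho$. Then $\lambda\hat a(\rho)=\Gamma x^*$. Inequality (11) and Lemma 1(b) give $\hat a(\rho)\ge\Gamma a^*$. By Lemma 1(a) and (10), the static rate $\lambda$ is feasible and satisfies all three inequalities. In particular, $V^s\ge\Gamma V^*$.

### 4.2. Tightness of analysis

Take $\hat u,\hat b$ from Lemma 4 with $\rho_0=\ell$, so that $\hat u+\hat b\ell=1/\Gamma$. Let $\alpha_1=1$ and
$$p(\lambda)=c+\frac{\hat b}{\mu}+\frac{\hat u}{\lambda+\varepsilon},\qquad0\le\lambda\le\Lambda.$$
This price is strictly decreasing and its profit rate is concave. The static rate $\mu\rho$ earns at most $\hat a(\rho)(\hat u+\hat b\rho)\le1$.

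Consider the policy that uses rate $\Lambda$ when at least two units are free, and rate $\sqrt\varepsilon$ when one is free. As $\varepsilon\to0$, its stationary law tends to the law proportional to $R^k/k!$ on $\{0,\dots,C-1\}$. Its profit rate tends to $\hat u+\hat bR$ in states $k\le C-2$, and to $\hat u$ in state $C-1$. Its long-run profit therefore tends to $\hat u+\hat b\ell=1/\Gamma$. This completes the proof of Theorem 2. $\square$

## 5. Beyond Exponential Service Times

It is natural to hope that Theorem 1 holds for every service time distribution. It does not.

**Theorem 3.** *Let $C\ge6$, and suppose every service lasts exactly one unit of time. There is an instance with uniform valuations in which the supremum of total profit over calendars is strictly less than $\gamma_C$ times the optimal total profit.*

Customers who arrive when the system is nearly full tend to be admitted together or rejected together. With deterministic service times, this correlation can outlast the congestion that caused it. The next lemma, proved in Section EC.2, says that the correlation is positive at the relevant load.

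**Lemma 5.** *If $C\ge6$, then $Q_{C-2}(\theta_C)>A(\theta_C)^2$.*

*Proof of Theorem 3.* Take $u$, $b$ and $\Psi$ from Section 3.2. We will choose $K$ large, then $\delta$ small, then $\varepsilon$ small. Demand occurs in four windows, and margins in window $i$ are uniform on $[(1-\varepsilon)w_i,w_i]$.

| Window | Time | Expected potential customers | $w_i$ |
|---|---|---|---|
| 1 | $[0,\,0.1]$ | $1/\varepsilon$ | $K\delta^2b$ |
| 2 | $[0.5,\,0.6]$ | $\delta$ | $b+K\delta u$ |
| 3 | $[1.2,\,1.3]$ | $1/\varepsilon$ | $b$ |
| 4 | $[1.35,\,1.45]$ | $\varepsilon$ | $u/\varepsilon$ |

Units sold in window 1 return between windows 2 and 3. All other units return after window 4.

*A dynamic policy.* Sell up to $C-1$ units in window 1 and up to one in window 2. In window 3, sell until $C-1$ units are busy. Offer the last unit in window 4. As $\varepsilon\to0$, the profit tends to
$$1+K\delta^2b(C-1)+K\delta u(1-e^{-\delta})=1+K\delta^2+O(K\delta^3).\tag{12}$$

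*Calendars.* Let $\theta$, $s\delta$ and $\tau$ be the mean numbers of willing customers in windows 1, 2 and 3, where $s\in[0,1]$. With independent Poisson variables, sales in window 2 equal $S=\min\{Z_{s\delta},(C-Z_\theta)^+\}$.

Put $\nu=\mathbb ES$ and $f(n)=b\min(n,C)+u\mathbf 1\{n<C\}$. For every $\varepsilon$, the calendar earns at most
$$J=K\delta^2bM(\theta)+K\delta u\,\nu+\mathbb Ef(S+Z_\tau).$$

In what follows, $O(\cdot)$ terms are uniform in $(\theta,s,\tau)$. Since $\mathbb P(S\ge j)=\mathbb P(Z_{s\delta}\ge j)\,Q_{C-j}(\theta)$, we have $\nu\le s\delta A(\theta)$ and
$$\nu=s\delta A(\theta)+O(\delta^2),\qquad\mathbb E[S(S-1)]=s^2\delta^2Q_{C-2}(\theta)+O(\delta^3),\qquad\mathbb P(S\ge3)=O(\delta^3).$$

Next, $\Psi^{(j)}(\tau)=\mathbb E\,\Delta^jf(Z_\tau)$, where $\Delta$ is the forward difference. So each derivative of $\Psi$ is bounded. Newton's formula gives $\mathbb Ef(S+Z_\tau)=\sum_{j\le C}\mathbb E\binom Sj\Psi^{(j)}(\tau)$. Comparing this with the Taylor expansion of $\Psi(\tau+\nu)$ yields
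$$\mathbb Ef(S+Z_\tau)=\Psi(\tau+\nu)+\delta^2D+O(\delta^3),\qquad D=\tfrac12s^2\big(Q_{C-2}(\theta)-A(\theta)^2\big)\Psi''(\tau).$$
Consequently,
$$J-\gamma_C(1+K\delta^2)\le\big[\Psi(\tau+\nu)-\gamma_C\big]+K\delta^2\big[bM(\theta)+usA(\theta)-\gamma_C\big]+\delta^2D+O(\delta^3).\tag{13}$$

By (8), both brackets are non-positive. The function $D$ is continuous, and $|D|\le D_0$ for some constant $D_0$. By Lemma 5 and (8), $D<0$ at $(\theta,s,\tau)=(\theta_C,1,\theta_C)$. Choose $\eta,\zeta>0$ so that $D\le-\eta$ whenever $|\theta-\theta_C|$, $1-s$ and $|\tau-\theta_C|$ are all at most $\zeta$. Outside this neighborhood there are two cases.

- Suppose $|\theta-\theta_C|>\zeta$ or $1-s>\zeta$. By the unimodality of $\Psi$, the second bracket is at most $-\eta'$, for some $\eta'>0$ independent of $K$ and $\delta$. Fix $K$ with $K\eta'\ge D_0+\eta$.
- Suppose $|\tau-\theta_C|>\zeta$. For $\delta<\zeta/2$, the first bracket is at most a negative constant. For small $\delta$ it is therefore below $-(D_0+\eta)\delta^2$.

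In every case, the right side of (13) is at most $-\eta\delta^2+O(\delta^3)$. Comparing with (12), and taking $\delta$ and then $\varepsilon$ small, proves the theorem. $\square$

For large $C$, the additional loss is of lower order. This follows from the standard scaling argument of Hajiaghayi et al. (2007), which we recall.

For any service time distribution and $\kappa\in(0,1]$, use the calendar $\kappa x^*(t)$. Its occupancy is dominated by that of an infinite-server queue, which is Poisson with mean $\kappa m^*(t)\le\kappa C$. Its service level is thus at least $A(\kappa C)$. Concavity and (5) give $r_t(\kappa x^*(t))\ge\kappa\mathcal P^\pi(t)$.

Whenever $\mathcal P^\pi(t)\ge0$, this calendar therefore obtains a fraction $\kappa A(\kappa C)$ of each metric. With $n=C-1$ and $\kappa C=n-\sqrt{n\ln n}$, inequality (14) below shows that the fraction is at least $1-(1+o(1))\sqrt{\ln C/C}$. This matches the loss in Lemma 3 to first order.

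## 6. Conclusion

With exponential service times, the worst-case cost of ignoring inventory is now known exactly in two settings. A single price guarantees $\Gamma(C,R)$ in a stationary market. A calendar guarantees $\gamma_C$ in an arbitrarily varying one. Dropping stationarity lowers the universal constant only from $78.9\%$ to $76.6\%$.

The exact constant for time-varying demand with general service times remains open. Theorem 3 shows that it is below $\gamma_C$ for $C\ge6$, but does not rule out a universal bound of $\gamma_4$. It would also be useful to know whether Lemma 2 extends to service times with decreasing hazard rate.

# Electronic Companion

## EC.1. Numerical values

Since $A$ decreases and $M$ increases, $\gamma_C$ lies between $A(\theta)$ and $M(\theta)/(C-1)$ for *every* $\theta$. Each row below therefore brackets $\gamma_C$. The entries are finite Poisson sums, rounded to four decimals.

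| $C$ | $\theta$ | $A(\theta)$ | $M(\theta)/(C-1)$ |
|---|---|---|---|
| 2 | 0.858 | 0.7878 | 0.7882 |
| 3 | 1.659 | 0.7680 | 0.7678 |
| 4 | 2.46 | 0.7661 | 0.7663 |
| 5 | 3.265 | 0.7689 | 0.7688 |
| 6 | 4.08 | 0.7725 | 0.7734 |
| 7 | 4.9 | 0.7767 | 0.7779 |
| 8 | 5.7 | 0.7841 | 0.7795 |
| 9 | 6.5 | 0.7916 | 0.7811 |
| 10 | 7.4 | 0.7877 | 0.7914 |
| 11 | 8.2 | 0.7956 | 0.7919 |
| 12 | 9.1 | 0.7932 | 0.7998 |
| 13 | 9.9 | 0.8009 | 0.7998 |
| 14 | 10.8 | 0.7995 | 0.8061 |

## EC.2. Additional proofs

**Proof of Lemma 2.** We compare $X$ with infinite-server queues that start empty at different times.

Let $H_k(s)=\mathbb P(X(s)\le k)$. The forward equations say that $H$ solves, for almost every $s$,
$$v_k'=\lambda\,v_{k-1}+(k+1)\mu\,v_{k+1}-\big(\lambda+(k+1)\mu\big)v_k,\qquad0\le k\le C-1,\tag{$*$}$$
with $v_{-1}=0$ and boundary value $H_C=1$.

Fix $s_0\in[0,t]$. For $s\in[s_0,t]$, put
$$\vartheta(s)=\int_{s_0}^s\lambda(z)e^{-\mu(s-z)}\,dz,\qquad G_k(s)=Q_k(\vartheta(s)).$$
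We have $\vartheta'=\lambda-\mu\vartheta$, $Q_k'=-q_k$ and $\theta q_k(\theta)=(k+1)q_{k+1}(\theta)$. So $G$ also solves $(*)$, with boundary value $G_C\le1$ and initial values $G_k(s_0)=1$.

By linearity, $H-G=U-V$, where $U$ and $V$ solve $(*)$ with the following data for $0\le k<C$:
$$U_k(s_0)=0,\quad U_C=1-G_C\ge0;\qquad V_k(s_0)=1-H_k(s_0)\ge0,\quad V_C=0.$$
A linear differential system with non-negative off-diagonal coefficients, forcing terms and initial values has a non-negative solution. Hence $U,V\ge0$.

Now let $W_{k,l}=V_kU_l-V_lU_k$. For $0\le k<l\le C-1$, equation $(*)$ gives
$$W_{k,l}'=\lambda\big(W_{k-1,l}+W_{k,l-1}\big)+\mu\big((k+1)W_{k+1,l}+(l+1)W_{k,l+1}\big)-\big(2\lambda+(k+l+2)\mu\big)W_{k,l}.$$
The terms outside this index range are $W_{-1,l}=0$, $W_{j,j}=0$ and $W_{k,C}=V_kU_C\ge0$. The initial values at $s_0$ are zero. The same positivity principle gives $W_{k,l}\ge0$ on $[s_0,t]$.

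Suppose that $H_{C-1}(t)<G_{C-1}(t)$, so that $V_{C-1}(t)>U_{C-1}(t)\ge0$. Then $W_{k,C-1}(t)\ge0$ gives
$$U_k(t)\le V_k(t)\,\frac{U_{C-1}(t)}{V_{C-1}(t)}\le V_k(t).$$
We have shown that
$$H_{C-1}(t)<A(\vartheta(t))\quad\Longrightarrow\quad H_k(t)\le Q_k(\vartheta(t))\ \text{ for all }k<C.\tag{$**$}$$

As $s_0$ moves from $t$ to $0$, the value $\vartheta(t)$ moves continuously from $0$ to some $\bar\theta$. For $s_0=0$ we have $V=0$, so $H_{C-1}(t)\ge A(\bar\theta)>0$. Thus $\theta^*$ is well defined and $\theta^*\le\bar\theta$.

If $\theta^*=0$, the domination is trivial. Otherwise, each $\theta<\theta^*$ equals $\vartheta(t)$ for some $s_0$ and satisfies the hypothesis of $(**)$. Letting $\theta\uparrow\theta^*$ gives $H_k(t)\le Q_k(\theta^*)$ for all $k<C$, which is the stated domination.

Finally, $\mathbb EX(t)\ge M(\theta^*)$ and $\varphi$ is decreasing. Hence $\varphi(\mathbb EX(t))\le A(\theta^*)$, which is (6). $\square$

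**Proof of Lemma 3.** The table in Section EC.1 covers $C\le14$.

Let $n=C-1$, let $\bar\Phi$ be the standard normal tail, and put $L(z)=\int_z^\infty\bar\Phi$. We use $n!\ge\sqrt{2\pi n}\,(n/e)^n$, and $w-1-\ln w\ge(1-w)^2/2$ for $0<w\le1$. For $0<v\le n$ these give
$$q_n(v)\le(2\pi n)^{-1/2}e^{-(n-v)^2/(2n)}.$$
Let $\theta=n-z\sqrt n$ with $0\le z\le\sqrt n$. Integrating $A'=-q_n$, and then $M'=A$, yields
$$A(\theta)\ge1-\bar\Phi(z),\qquad\frac{M(\theta)}n\ge1-\frac{z+L(z)}{\sqrt n}.\tag{14}$$

For $z=0.73$ we have $\bar\Phi(z)<0.2328$ and $L(z)<0.136$. When $n\ge14$, both bounds in (14) then exceed $0.767$, and hence so does $\gamma_C$.

Taking $z=\sqrt{\ln n}$ in (14) gives $1-\gamma_C\le(1+o(1))\sqrt{\ln C/C}$. For the reverse bound, note that $\gamma_Cn=M(\theta_C)\le\theta_C$. By the Berry–Esseen theorem,
$$1-\gamma_C\ge\mathbb P(Z_{\gamma_Cn}\ge C)\ge\bar\Phi(w)-O(C^{-1/2}),\qquad w=\frac{1+(1-\gamma_C)n}{\sqrt{\gamma_Cn}}.$$
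Thus $\bar\Phi(w)=O(\sqrt{\ln C/C})$, which forces $w\ge(1-o(1))\sqrt{\ln C}$. Hence $1-\gamma_C\ge(1-o(1))\sqrt{\ln C/C}$. $\square$

**Proof of Lemma 4.** Let $Y$ have the law proportional to $\rho^k/k!$ on $\{0,\dots,C\}$. For $\rho>0$,
$$\rho\,\hat m'(\rho)=\operatorname{Var}Y>0,\qquad\rho\,\hat a'(\rho)=\operatorname{Cov}(\mathbf 1\{Y<C\},Y)<0.$$
Also $\hat m(0)=0$, and $\hat m(\rho)\to C$ as $\rho\to\infty$. This proves the first assertion.

The signs of these derivatives let us choose $\hat u,\hat b>0$ so that $1-\hat u\,\hat a-\hat b\,\hat m$ and its derivative both vanish at $\rho_0$. Multiplying this function by $\sum_{k\le C}\rho^k/k!$ gives the non-zero polynomial
$$\sum_{k=0}^{C-1}(1-\hat u-\hat bk)\frac{\rho^k}{k!}+(1-\hat bC)\frac{\rho^C}{C!},$$
which has a root of multiplicity at least two at $\rho_0$.

The numbers $1-\hat u-\hat bk$ are strictly decreasing in $k$. So the coefficients change sign at most twice, and they do so twice only if the constant term is positive. By Descartes' rule of signs, there are exactly two sign changes, the root $\rho_0$ has multiplicity exactly two, and there is no other positive root. The polynomial is therefore non-negative on $[0,\infty)$. $\square$

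**Proof of Lemma 5.** We have $Q_{C-2}(\theta_C)=\gamma_C-q_{C-1}(\theta_C)$ and $1-\gamma_C=\mathbb P(Z_{\theta_C}\ge C)$. The claim is therefore equivalent to
$$\frac{1-\gamma_C}{q_{C-1}(\theta_C)}=\sum_{j\ge1}\prod_{i=0}^{j-1}\frac{\theta_C}{C+i}>\frac1{\gamma_C}.$$
By Lemma 3, the right side is less than $1.306$.

For $C\ge7$, use $\theta_C\ge M(\theta_C)>0.766(C-1)$. Each factor $0.766(C-1)/(C+i)$ increases with $C$. At $C=7$, the first four terms of the resulting series already sum to more than $1.31$.

For $C=6$, we have $A(4)>0.785>\gamma_6$, so $\theta_6>4$. The first four terms then sum to more than $1.32$. $\square$
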